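\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{Linear stability of the ablation front at all wavenumbers in Inertial Confinement Fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the planar ablation front of the quasi-isobaric Euler equations with Spitzer heat conductivity, keeping the full coupling between conduction and hydrodynamics. We prove that the unaccelerated front is linearly stable at every transversal wavenumber $k>0$. For a small acceleration $g$ we prove that all wavenumbers $k\geq\frac54g^{5/3}$ are stable and that a band of wavenumbers ending at $\frac78g^{5/3}$ is unstable. This establishes the ablative cutoff of the Rayleigh-Taylor instability at large Froude number. The proof combines an exact energy identity with a dispersion relation whose error is bounded explicitly, and the two arguments together cover every wavelength.
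\end{abstract}

\section{Introduction}
In Inertial Confinement Fusion a shell of cold fuel is heated from the outside. Electronic conduction carries the energy inward, and the \textit{Spitzer conductivity} $T^{5/2}$ drops so steeply towards the fuel that the heat wave ends in a thin layer, the \textit{ablation front}. Matter crosses this layer, expands, and pushes the shell by reaction. Two mechanisms may wrinkle the front. The first is the \textit{Rayleigh-Taylor} instability, since a light fluid accelerates a heavy one. The second is the \textit{Darrieus-Landau} instability, which is caused by expansion alone and makes ordinary flames unstable. Ablation and transversal conduction act against both, and the basic question is which wavelengths they stabilize.

The reference model is due to Kull and Anisimov \cite{KA}. Numerical computations \cite{Kull} and formal asymptotics \cite{Sanz,Gon,PSI,SMC} led to the following picture. In units of the front thickness and of the ablation velocity, a long wrinkle of wavenumber $k\ll1$ evolves like $e^{\sigma t}$ with
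\begin{equation}
\sigma^2+4k\sigma+qk^{8/5}-gk\approx0,
\label{eq:formal}
\end{equation}
where $g$ is the acceleration and $q$ is close to $1$. An unaccelerated front should therefore relax through damped oscillations. A weakly accelerated one should be stable for \textit{all} wavenumbers beyond a cutoff of order $g^{5/3}$, including those for which \eqref{eq:formal} is meaningless.

Rigorous work has concerned reduced models or asymptotic regimes. Clavin, Masse and Roquejoffre \cite{CMR} and Monsaingeon \cite{Mon} removed the hydrodynamical coupling. For the resulting scalar equation, \cite{Mon} obtains a relaxation rate proportional to $k^{3/5}$ (in the Spitzer case) in a long wave regime. The full linearized system is of fifth order, is not self-adjoint and has no comparison principle. Its short wave limit was studied by Helffer and Lafitte \cite{HL}. The result closest to ours is due to Lafitte \cite{Laf}: when $k\to0$ and $g$ is comparable to $k$, there is no growth rate with $\re\sigma\geq0$ and $|\sigma|\leq Ck$. This leaves open the oscillating modes of \eqref{eq:formal}, for which $|\sigma|\sim k^{4/5}$, and the wavelengths comparable to the thickness of the front, for which there is no small parameter. In this paper we treat the full system for all wavenumbers and all complex growth rates.

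\section{Model and contents}
Let $x\in\mathbb R$ be the longitudinal variable and $y$ the transversal one. The density $\rho$, temperature $T$, velocity $\mathbf V=(U,V)$ and dynamic pressure $\Pi$ satisfy
\begin{subequations}
\label{eq:model}
\begin{align}
\pa_t\rho+\nabla\cdot(\rho\mathbf V)&=0,\\
\rho(\pa_t+\mathbf V\cdot\nabla)\mathbf V+\nabla\Pi&=\rho g\,e_x,\\
\nabla\cdot(\mathbf V-T^{5/2}\nabla T)&=0,\qquad\rho T=1.
\end{align}
\end{subequations}
The only parameter is $g\geq0$, the inverse of the Froude number. Energy is supplied by a heat flux coming from $x=+\infty$. The planar front is the steady solution given, up to translation, by
$$
\mathbf V=(T(x),0),\qquad T^{5/2}T'=T-1>0,\qquad\Pi'=\rho g-T'.
$$
The temperature tends exponentially to $1$ on the cold side $x\to-\infty$, and grows like $x^{2/5}$ on the hot side.

Linearizing \eqref{eq:model} with perturbations $(\tilde T,\tilde U,\tilde V,\tilde\Pi)(x)e^{\sigma t+iky}$, $k>0$, gives a first order differential system for $(\tilde T,\tilde T',\tilde U,\tilde V,\tilde\Pi)$. For $\re\sigma\geq0$ we call \textit{mode} a non-trivial solution which tends to $0$ at $-\infty$ and is $\mathcal O(e^{kx/4})$ at $+\infty$. This class contains the one used in \cite{Laf}. We say that $k$ is \textit{stable} if there is no mode for any $\sigma$ with $\re\sigma\geq0$. Our main result is the following.

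\begin{theo}
If $g=0$, every wavenumber $k>0$ is stable. More generally, $k$ is stable whenever $0\leq g\leq k/100$.
\label{theo:main}
\end{theo}

At large Froude number we also locate the cutoff.

\begin{theo}
There exists $g_0>0$ such that, for $0<g\leq g_0$,
\begin{enumerate}
\item every wavenumber $k\geq\frac54g^{5/3}$ is stable;
\item for $(100g)^5\leq k\leq\frac78g^{5/3}$ there is a mode with real growth rate $\sigma>0$.
\end{enumerate}
\label{theo:cutoff}
\end{theo}

At a stable wavenumber, solutions of the linearized Cauchy problem which decay ahead of the front relax exponentially fast (Proposition~\ref{prop:relax}). The unaccelerated front thus has neither a Darrieus-Landau nor an oscillatory instability, at any wavelength. The results are linear, and the constants in the proof are specific to the exponent $5/2$. Decimal constants are rounded in the safe direction and come from explicit functions of one variable.

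The paper is organized as follows. In Section~\ref{sec:front} we rewrite the linearized system in terms of the displacement of the isotherms. Section~\ref{sec:energy} contains the energy identity, which settles $k\geq1/43$. In Section~\ref{sec:long} we take $k<1/43$, bound the possible growth rates and estimate the profile. In Section~\ref{sec:disp} we reduce the problem to a scalar equation, compare it with \eqref{eq:formal}, and prove the theorems.

\section{Planar front and displacement of the isotherms}
\label{sec:front}
We multiply $t,x,y$ by $k$, so that the wavenumber becomes $1$, and set
$$
\la=\sigma/k,\qquad G=g/k,\qquad z=1+\la.
$$
We always assume $\re\la\geq0$. From now on $T$ and $\rho=1/T$ denote the rescaled profile, and
$$
S=T-1,\qquad h=1-\rho,\qquad\kappa=kT^{5/2},\qquad a=\kappa T,\qquad\beta=T'/T.
$$
With $'=\pa=d/dx$ we have
\begin{equation}
T'=S/\kappa=T^2h',\qquad h'=h/a,\qquad\kappa'=\tfrac52h,\qquad a'=\tfrac72S.
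\label{eq:profile}
\end{equation}
We write $|\nabla f|^2=|f|^2+|f'|^2$ and $\cT=\pa+\la\rho$. The symbols $\int$ and $\int^x$ denote integrals in $dx$ over $\mathbb R$ and $]-\infty,x]$.

\subsection{Change of unknowns}
With $\tilde\rho=-\rho^2\tilde T$ and $m=\rho\tilde U+T\tilde\rho$, the linearized system is
\begin{align*}
\la\tilde\rho+m'+i\rho\tilde V&=0,&\tilde U'+i\tilde V&=(\pa^2-1)(\kappa\tilde T),\\
\cT\tilde U+T'm+\tilde\Pi'&=G\tilde\rho,&\cT\tilde V+i\tilde\Pi&=0.
\end{align*}
Define $\xi$ and $w$ by $\tilde T=-T'\xi$ and $\tilde U=w-(S\xi)'$. Then $\xi$ is the displacement of the isotherms. The function $w$ is the longitudinal perturbation of the solenoidal field $\mathbf V-\kappa\nabla T$, a classical unknown at zero Mach number (see e.g.\ \cite{DL}). We find
$$
\tilde\rho=h'\xi,\qquad m=\rho w-h\xi',\qquad\tilde V=i(w'-S\xi),\qquad\tilde\Pi=-\cT(w'-S\xi).
$$
Let $J=m-\la\rho\xi$ be the perturbed mass flux across the isotherms. Since $\cT\pa-\pa\cT=\la h'$, the two remaining equations become
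\begin{subequations}
\label{eq:system}
\begin{align}
\la h'\xi-(h\xi')'+h\xi&=h'w,\label{eq:heat}\\
\cT w-(\cT w')'+(\la-G)h'\xi+T'J&=0.\label{eq:mom}
\end{align}
\end{subequations}
By its definition and by \eqref{eq:heat}, $J$ satisfies
\begin{equation}
w=TJ+\la\xi+S\xi',\qquad T'J=-(S\xi')'+S\xi.
\label{eq:J}
\end{equation}
We shall also use $\Omega=w-w''+\beta w'-\beta S\xi$. Inserting $w-w''=\Omega-\beta w'+\beta S\xi$ in \eqref{eq:mom} shows that \eqref{eq:system} is equivalent to
\begin{subequations}
\label{eq:vort}
\begin{align}
w-w''+\beta w'&=\Omega+\beta S\xi,\label{eq:vort1}\\
\la\xi+a(\xi-\xi'')-\xi'&=w,\label{eq:vort2}\\
\la\Omega+(T\Omega)'&=T''w'+\big(G\beta-(ST')'\big)\xi.\label{eq:vort3}
\end{align}
\end{subequations}

\subsection{Behaviour at infinity and relaxation}
\begin{lem}
For a mode, $w$, $\xi$ and their first two derivatives decay exponentially at $-\infty$. At $+\infty$ we have $w,w',w''=\mathcal O(\rho)$ and $\xi,\xi',\xi''=\mathcal O(\rho/a)$.
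\label{lem:decay}
\end{lem}
\begin{proof}
At $-\infty$ the coefficients converge exponentially. The limiting exponents are $\pm1$, $-\la$ and $r_\pm=(1\pm\sqrt{1+4k(k+\la)})/(2k)$, with $\re r_-<0$ and $\re r_+>\max(1,1/k)$. A solution which tends to zero is therefore $\mathcal O(e^x)$ \cite[Ch.~3]{CL}, and so is $w$. The limiting exponents of \eqref{eq:vort2} are $r_\pm-1/k$. The one with negative real part is excluded by $S\xi\to0$, so $\xi$ decays as well.

At $+\infty$ we have $\kappa\sim\frac52x$. Let $Y=T(|w|+|w'|+a|\xi|+a|\xi'|)$, and let $\|f\|=\sup_{x\geq x_0}|f|/(1+\delta e^{x/3})$ with $\delta>0$. Both $\|Y\|$ and $\|T\Omega\|$ are finite. Since $\beta$ and $1/a$ tend to $0$, inverting $1-\pa^2$ on $[x_0,+\infty[$ in \eqref{eq:vort1}--\eqref{eq:vort2} gives $\|Y\|\leq C_0+C\|T\Omega\|$ for large $x_0$. Here $C_0$ and $C$ do not depend on $\delta$, and $C$ does not depend on $x_0$. The right-hand side of \eqref{eq:vort3} is $\mathcal O(x^{-2}Y)$, so $\|T\Omega\|\leq C_0+Cx_0^{-1}\|Y\|$. Fixing $x_0$ large and letting $\delta\to0$ shows that $Y$ and $T\Omega$ are bounded. The equations then control the second derivatives.
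\end{proof}

This lemma justifies all the integrations by parts performed on modes below. Now replace $\la$ by $\pa_t$ in \eqref{eq:vort}. Let $\eps=\min(1,k)/5$, and let $E$ be the space of continuous $f$ such that $e^{-\eps x}f\to0$ at $\pm\infty$, with norm $\sup e^{-\eps x}|f|$.

\begin{prop}
If $k$ is stable, there exist $C,s>0$ depending on $k,g$ such that all solutions of the linearized Cauchy problem satisfy
$$
\|(\Omega,\xi)(t)\|_{E\times E}\leq Ce^{-st}\|(\Omega,\xi)(0)\|_{E\times E}.
$$
\label{prop:relax}
\end{prop}
\begin{proof}
By comparison with $e^{\eps x}$, the operator $\mathcal P=(1-\pa^2+\beta\pa)^{-1}$ and its first two derivatives are bounded on $E$. By the same comparison and the Hille-Yosida theorem, $a(\pa^2-1)+\pa$ generates a semigroup on $E$ of norm at most $e^{-\eps t}$. So does $\Omega\mapsto-(T\Omega)'$, because $T\Omega$ is transported at the increasing speed $T\geq1$. The semigroup $\mathcal U_0$ of the triangular system
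$$
\pa_t\Omega+(T\Omega)'=0,\qquad\pa_t\xi+a(\xi-\xi'')-\xi'=\mathcal P\Omega
$$
therefore decays exponentially. The remaining terms of \eqref{eq:vort} form a bounded operator $\mathcal Q$, whose coefficients $T''$, $\beta S$ and $G\beta-(ST')'$ vanish at $\pm\infty$. By interior parabolic estimates and Ascoli's theorem, $\mathcal Q\,\mathcal U_0(t)$ is compact for $t>0$. Strong integrals of compact operators are compact \cite[Thm.~C.7]{EN}, so Duhamel's formula shows that the full semigroup differs from $\mathcal U_0(t)$ by a compact operator. It is thus quasi-compact, and decays exponentially unless its generator has an eigenvalue with $\re\la\geq0$ \cite[Thm.~V.3.7]{EN}. The corresponding eigenfunction would be a mode.
\end{proof}

\section{Energy identity and short waves}
\label{sec:energy}
Let $\eta=\xi+\xi'$. For $F=h$ and $F=S$ we have
\begin{equation}
-(F\xi')'+F\xi=F'\xi+(1-\pa)(F\eta),\qquad\int F|\nabla\xi|^2=\int F'|\xi|^2+\int F|\eta|^2.
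\label{eq:factor}
\end{equation}
This factorization singles out the displacement $e^{-x}$, which is also the profile-independent eigenfunction of the classical Rayleigh equation \cite{Mik}.

\begin{prop}
Every mode satisfies
\begin{multline}
\re\la\int\Big(\rho|\nabla w|^2+(S+h)|\nabla\xi|^2-Gh'|\xi|^2\Big)+|\la|^2\int h'|\xi|^2+\int TT'|J|^2\\
=\int ST'|\xi|^2+G\int h|\nabla\xi|^2.
\label{eq:energy}
\end{multline}
\end{prop}
\begin{proof}
Multiply \eqref{eq:mom} by $\bar w$, integrate and take the real part. The first two terms give $\re\la\int\rho|\nabla w|^2$. For the third, \eqref{eq:heat} yields
\begin{equation}
\int h'\xi\bar w=\bar\la\int h'|\xi|^2+\int h|\nabla\xi|^2.
\label{eq:xiw}
\end{equation}
For the last one, \eqref{eq:J} yields
$$
\int T'J\bar w=\int TT'|J|^2+\bar\la\int S|\nabla\xi|^2+\int\big(S\xi-(S\xi')'\big)S\bar\xi',
$$
and the real part of the last integral is $-\int ST'|\xi|^2$.
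\end{proof}

Without gravity, the only term of the wrong sign is $\int ST'|\xi|^2$. It is dominated unless the wavelength is very large.

\begin{prop}
If $k\geq1/43$ and $G\leq1/100$, there is no mode.
\label{prop:short}
\end{prop}
\begin{proof}
We have $\int T'J\bar\xi=\int S|\nabla\xi|^2\geq\int T'|\xi|^2$. The Cauchy-Schwarz inequality gives $\int T'|J|^2\geq\int S|\nabla\xi|^2$, and expanding $\int TT'|J-2\rho\xi|^2\geq0$ gives
$$
\int TT'|J|^2\geq4\int S|\nabla\xi|^2-4\int\rho T'|\xi|^2.
$$
Expanding next $\int S|\xi'+\frac{3+\rho}4\xi|^2\geq0$ and integrating the cross term by parts, we obtain
$$
\int TT'|J|^2\geq\int hT'\Big(3-\rho+\kappa\,\frac{7+\rho}4\Big)|\xi|^2.
$$
The bracket is at least $\frac{100}{99}T$. For $T\leq5/2$ this already holds for $3-\rho$. For $T\geq5/2$ the bracket is bounded below by the convex function $3-1/T+T^{3/2}(7T+1)/172$, whose tangent at $T=4.41$ lies above $1.011\,T$. Since $hT=S$, a mode would satisfy
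$$
\int TT'|J|^2\geq\int ST'|\xi|^2+\frac1{100}\int S|\nabla\xi|^2>\int ST'|\xi|^2+G\int h|\nabla\xi|^2.
$$
The first integral in \eqref{eq:energy} is non-negative by \eqref{eq:factor}, so this is a contradiction.
\end{proof}

\section{Long waves and a priori estimates}
\label{sec:long}
From now on $k<1/43$. We set
$$
R=k^{-2/5}>4.5,\qquad\theta=T/R,\qquad u=\sqrt\theta,\qquad\text{so that }\kappa=\theta^{5/2}=u^5.
$$
Roughly speaking, $R$ is the temperature at distance $1/k$ from the front in the original variables. The inverse $(1-\pa)^{-1}f=\int_x^{+\infty}e^{x-y}f(y)\,dy$ preserves positivity. The inverse of $\cT$ is taken from $-\infty$, so that $|\cT^{-1}f|\leq\int^x|f|$.

\subsection{Principal operator}
Define
$$
\cL\eta:=(1+\pa)\frac1{h'}(1-\pa)(h\eta)=-(a\eta')'-\eta'+(a+a'-1)\eta.
$$
This operator is symmetric with respect to $h\,dx$, and \eqref{eq:profile} gives
\begin{equation}
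T(1+\pa)\frac1{T'}(1-\pa)(S\eta)=(\cL-2S)\eta.
\label{eq:LS}
\end{equation}
For $j=0,1$ we introduce the weights $\omega_j=h^{-1/5}(1+j\kappa/25)$ and $n_j=\rho^{1/2}\omega_j$.

\begin{lem}
We have $\cL n_j\geq Wn_j$ for a function $W$ such that
\begin{equation}
W\geq T\Big(\kappa+\frac{12}5+\frac1{13\kappa}\Big)\geq1.18R,\qquad W\geq2S+\frac32T.
\label{eq:W}
\end{equation}
\end{lem}
\begin{proof}
Let $B=\frac14S^2+\frac45S+\frac4{25}=T^2(0.25+0.3\rho-0.39\rho^2)$. Using $an_0'=-(\frac S2+\frac15)n_0$ we compute
$$
\cL n_0=\Big(a+\frac72S-1+\frac Ba\Big)n_0,\qquad\cL(\kappa n_0)=\kappa\cL n_0-\frac52h\Big(\frac52S+\frac85\Big)n_0.
$$
The last term is at least $-\frac{25}4Sn_0$, so we may take $W=a+\frac{13}4S-1+B/a$.

The first inequality in \eqref{eq:W} follows from $B-T^2/13\geq(4.25-0.85T)T^{7/2}/43$, which is obvious for $T\geq5$. On $[1.6,5]$ it holds because $B\geq0.285T^2$ and $(4.25-0.85T)T^{3/2}\leq8.84$. On $[1,1.6]$ the left-hand side exceeds $0.083+0.64S$, and the right-hand side is at most $0.08(1+7S)$. The second inequality follows by minimizing $\frac{12}5\theta+\frac1{13}\theta^{-3/2}$.

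The third inequality follows from the first if $T\leq1.3$. Otherwise $B\geq T^2/4$, and $\frac9{4T}\leq\frac12\kappa^{-2/5}\leq\frac12+\frac1{10\kappa}$. Hence $W-2S-\frac32T\geq T(\kappa+\frac3{20\kappa}-\frac34)\geq0$.
\end{proof}

\begin{rmk}
In the original time scale the lower bound $1.18R$ is a rate of order $k^{3/5}$. This is the order of the thermal relaxation rate found in \cite{Mon}.
\end{rmk}

Let $X_j$ be the Banach space of continuous functions with $\|\chi\|_j:=\sup|\chi|/\cL n_j<\infty$; note that $X_0\subset X_1$. The operators $\cL$, $\cL+z$ and $\cL-2S$ will always be inverted in the class $\mathcal O(n_j)$, where
\begin{equation}
\begin{gathered}
|\cL^{-1}\chi|\leq\|\chi\|_jn_j,\qquad|(\cL+z)^{-1}\chi|\leq\|\chi\|_jn_j,\\
|\eta|\leq n_j\quad\Longrightarrow\quad|\cL^{-1}\eta|\leq\frac{n_j}{1.18R},\quad|(\cL-2S)^{-1}(T\eta)|\leq\frac23n_j.
\end{gathered}
\label{eq:inverse}
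\end{equation}
Indeed the modulus of a solution is a subsolution of the real equation, so existence and \eqref{eq:inverse} follow from the maximum principle on increasing bounded intervals. For uniqueness, divide a homogeneous solution by $n_j$ and its equation by $a$. The drift is then bounded and the potential has real part at least $1$, so $\cosh(\delta x)$ is a barrier for small $\delta$.

\subsection{Bound on the growth rate}
We fix a large constant $R_0$ and consider the following range of accelerations:
\begin{equation}
G\leq R/100,\qquad\text{or}\qquad R\geq R_0\ \text{ and }\ G\leq0.88R.
\label{eq:range}
\end{equation}
In both cases $G\leq R^2/100$.

\begin{prop}
Under \eqref{eq:range}, every mode satisfies $|\la|\leq0.82R$.
\label{prop:bound}
\end{prop}
\begin{proof}
By \eqref{eq:J} and \eqref{eq:factor}, $T'(J-\xi)=(1-\pa)(S\eta)$. With \eqref{eq:LS} this gives
$$
\int T'|J|^2=\int T'|\xi|^2+\int h\bar\eta(\cL+2)\eta\geq1.18R\int h|\eta|^2,
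$$
where we used the ground state inequality $\int h\bar\eta\cL\eta\geq\int h|\eta|^2\cL n_0/n_0$. Hence
\begin{equation}
G\int h|\nabla\xi|^2\leq G\int h'|\xi|^2+\gamma\int T'|J|^2,\qquad\gamma:=\frac G{1.18R}.
\label{eq:gravity}
\end{equation}

Set $N=0.65R^2(h-0.01)_+(1+\theta)^{-1/2}$ and $b=\int^xN/S$. We have $b=0$ for $S\leq1/99$, and $0\leq db/dT\leq0.65\min(1,u)/h$. Since $\log(99S)\leq2S+2.91$, it follows that $b\leq1.95T-0.05$. Moreover $b\to0$ on bounded intervals of $T$ as $R\to+\infty$. The two cases of \eqref{eq:range} give $\gamma\leq0.01$ and $\gamma\leq0.75$, so in both $0\leq b\leq2(T-\gamma)$. Expanding $\int(T-\gamma)T'|J-\frac b{T-\gamma}\xi|^2\geq0$ and $\int bS|\eta|^2\geq0$, we get
\begin{equation}
\int(T-\gamma)T'|J|^2\geq2\int bS|\nabla\xi|^2-\int(N'+2bT')|\xi|^2\geq\int(2N-N')|\xi|^2.
\label{eq:barta}
\end{equation}

We claim that $2N-N'+0.65R^2h'\geq ST'$. This is clear for $h<0.01$. For $h>0.01$, convexity of $(1+\theta)^{-1/2}$ shows that the left-hand side divided by $TT'$ is at least
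$$
0.65\left[2\Big(1-\frac{0.01}h\Big)v+0.99\,\frac{(1-v^2)^{5/2}}{2v^2}\right],\qquad v=\sqrt{\frac\theta{1+\theta}},
$$
and we must bound this below by $h$. If $h\leq1/3$ then $v\leq1/2$ and the second term suffices. If $h\geq1/3$ then $1-0.01/h\geq0.99h$. The convex function $2v+(1-v^2)^{5/2}/(2v^2)$ exceeds $1.57$, as its tangent at $v=0.69$ shows. Since $0.65\cdot0.99\cdot1.57>1$, the claim follows.

Finally $\int\rho|\nabla w|^2\geq\int h'|w|^2\geq|\la|^2\int h'|\xi|^2$, by an integration by parts and \eqref{eq:xiw}. Inserting this, \eqref{eq:gravity}, \eqref{eq:barta} and the claim into \eqref{eq:energy} gives
$$
\re\la\,(|\la|^2-G)+|\la|^2\leq0.65R^2+G.
$$
Thus $|\la|^2\leq0.65R^2+G\leq0.66R^2$.
\end{proof}

\subsection{Estimates on the profile}
Let $Z=e^{-x}$, and choose the origin so that $\int h'Z^2=1$. Integrating by parts, $\int hZ^2=1/2$ and $\int hZ=\int h'Z\leq1$. We define
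$$
c=\Big(\int hZ\Big)^2,\qquad T_*=\int T'Z^2,
$$
$$
\phi=(1-\pa)^{-1}(h'Z),\qquad\Phi=(1-\pa)^{-1}\big((T'-T_*h')Z\big),\qquad\Psi=\int_x^{+\infty}\phi.
$$
Note that $\int\phi=\sqrt c$ and $|\int\phi\,\cT^{-1}f|\leq\int\Psi|f|$.

\begin{lem}
We have $0.757R\leq T_*\leq0.971R$, with $T_*\geq0.97R$ for large $R$, and
$$
0.65\leq1-\frac{1.56}R\leq c\leq1,\qquad0\leq\Phi\leq0.35R^2\rho hZ,\qquad\Psi\leq0.121\rho h^{-1/5}Z.
$$
\label{lem:pointwise}
\end{lem}
\begin{proof}
The function $H(\theta)=\frac25\int_0^\infty(\theta^{5/2}+v)^{-3/5}e^{-4v/5}dv$ is decreasing and solves $H'=2\theta^{3/2}H-1$. It is convex because $\theta^{3/2}H$ increases, and $H(0)=(\frac54)^{2/5}\Gamma(\frac75)=0.9701\ldots$ By comparison $H\leq0.35/\theta$, since $0.35(2\theta^{1/2}+\theta^{-2})\geq1$. The function $Y=Z(RhHZ-\Phi)$ vanishes at $\pm\infty$ and satisfies
$$
Y'=h'Z^2\big[R(H-\theta H')-T_*\big].
$$
The bracket is decreasing. Hence $Y\geq0$, which is the upper bound on $\Phi$, and
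$$
T_*=R\int(H-\theta H')h'Z^2\leq RH(0).
$$
Since $R\int\theta^{7/2}h'Z^2=\int hZ^2=1/2$, the probability measure $h'Z^2dx$ concentrates at $\theta=0$ as $R\to+\infty$. Thus $T_*/R\to H(0)$. Also $Z\Phi=\int_x^{+\infty}(T^2-T_*)h'Z^2\geq0$, because $T^2$ increases and has mean $T_*$.

Let $\langle\cdot\rangle$ be the mean with respect to $2hZ^2dx$. We have $\langle T\rangle=T_*$ and $\langle T^{-3/2}\rangle=2kT_*$. Jensen's inequality gives $T_*\geq(2k)^{-2/5}\geq0.757R$ and $\langle\rho\rangle\leq(2kT_*)^{2/3}\leq1.56/R$. As $h$ increases,
$$
c=2\int\Big(hZ\int_x^{+\infty}hZ\Big)\geq2\int h^2Z^2=1-\langle\rho\rangle.
$$

Finally $(2-\pa)(1-\pa)(\Psi/Z)=h'=\rho\beta$, whereas
$$
(2-\pa)(1-\pa)(\rho h^{-1/5})=\rho h^{-1/5}\Big(2+\frac{3S+0.6}a+\frac{3.5S^2+0.1S+0.04}{a^2}\Big).
$$
Since $\beta=S/a$, this exceeds $(3+2\sqrt7)\rho\beta$. The bound on $\Psi$ follows by comparison.
\end{proof}

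\begin{lem}
Let $Q=\int^xh'Z$. Then
\begin{subequations}
\begin{gather}
\int\Phi n_0\leq\int\Phi n_1\leq0.58\sqrt R,\qquad\int\Psi hn_0\Big(\frac53T+0.83R\Big)\leq\frac{0.48}{\sqrt R},\label{eq:int1}\\
\int\Psi\rho Q\leq\frac{0.402}{R^2},\qquad\int\Psi\Phi\leq0.141,\qquad\int^x\Phi\leq0.35R\sqrt{uh}.\label{eq:int2}
\end{gather}
\end{subequations}
\end{lem}
\begin{proof}
We have $h\,dx=\frac25d\kappa$, and $Ze^{2\kappa/5}$ is decreasing. The mean of $\theta=\kappa^{2/5}$ for $hZ\,dx$ is therefore at most its mean for $e^{-2\kappa/5}d\kappa$ on $]k,+\infty[$. Since $h\theta^{-3/2}=T'/R$, this gives
$$
\int h\theta^{-3/2}Z=\int h\theta Z\leq e^{2k/5}(5/2)^{2/5}\,\Gamma(7/5)\leq1.3.
$$
Let $M_\alpha=\int h^{3/5}\theta^\alpha Z$. Maximizing $(1-\rho)^{3/5}(1+\rho)$ gives $h^{-2/5}\leq1.06+\rho^2h^{-2/5}$, hence
$$
M_\alpha\leq1.06\int h\theta^\alpha Z+R^{-2}M_{\alpha-2}.
$$
For $\alpha=-3/2$ the last term equals $R^{-1}\int h^{-2/5}h'Z\leq\sqrt5/R$. Thus $M_{-3/2}\leq1.88$, and then $M_{1/2}\leq1.302$. The derivative of $2h^{3/5}\sqrt T$ with respect to $T$ is at least $h^{-2/5}T^{-1/2}$, so an integration by parts gives $M_{-2}\leq2M_{1/2}\leq2.61$. With H\"older's inequality we obtain in turn $M_0\leq1.19$, $M_{-1/2}\leq1.39$, $M_{-1}\leq1.88$ and $M_1\leq1.48$. By Lemma~\ref{lem:pointwise}, the integrals in \eqref{eq:int1} are at most
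$$
0.35\sqrt R\Big(\sqrt{1.3M_{-3/2}}+\frac{M_1}{25}\Big)\qquad\text{and}\qquad\frac{0.121}{\sqrt R}\Big(\frac53M_{-1/2}+0.83M_{-3/2}\Big),
$$
which proves \eqref{eq:int1}.

Next, $Q\leq\sqrt h$ by the Cauchy-Schwarz inequality, and $Q=hZ+\int^xah'Z\leq hZ+aQ$. Thus $Q'/Q\geq(1-a)h'/h$, and $Qh^{-4/5}$ increases as long as $a\leq1/5$, in particular for $T\leq1.84$. Using $Q\leq\sqrt h$ for $T\geq1.84$, we get $hZ\leq Q\leq1.27h^{4/5}$ everywhere. Therefore $\int\Psi\rho Q\leq0.121\cdot1.27M_{-2}/R^2$ and $\int\Psi\Phi\leq0.35R^2\int\Psi\rho Q$. The last bound follows from
$$
\Big(\int^x\rho hZ\Big)^2\leq\frac12\int^x\rho^2h=k(\sqrt T-1)\leq kh\sqrt T.\qedhere
$$
\end{proof}

\begin{lem}
The function $\psi_\la=2z\cT^{-1}\phi$ satisfies $|\psi_\la|\leq2$ and $|\int\phi\psi_\la-c|\leq0.81|\la|/R^2$.
\label{lem:psi}
\end{lem}
\begin{proof}
Since $(1-\pa)\frac{\rho Z}{1+\kappa}\geq\frac{2\rho+h'}{1+\kappa}Z\geq h'Z$, we have
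$$
f:=\phi-(T\phi)'=T'\big(\rho Z-(1+\kappa)\phi\big)\geq0.
$$
Now $\psi_\la=2T\phi+2\cT^{-1}f$, so $|\psi_\la|\leq\psi_0=2\int^x\phi\leq2$. Moreover $\int\phi\psi_0=c$ and $\psi_\la-\psi_0=-2\la\cT^{-1}(\rho\int^xf)$. As $\int^xf\leq\int^x\phi-\phi=Q$, we conclude by \eqref{eq:int2}.
\end{proof}

\section{Dispersion relation}
\label{sec:disp}
In this section we assume $|\la|\leq0.82R$ and $0\leq G\leq R^2/100$, and write $\mu=G+\la^2$. Let $\chi=w+w'$. Since $\cT-\pa\cT\pa=(1-\pa)\cT(1+\pa)-\la h'$, formulas \eqref{eq:J} and \eqref{eq:factor} turn \eqref{eq:system} into
\begin{subequations}
\label{eq:factored}
\begin{align}
zh'\xi+(1-\pa)(h\eta)&=h'w,\label{eq:f1}\\
(1-\pa)\big[\cT\chi+(T-\la)h\eta\big]&=(\mu h'-T')\xi.\label{eq:f2}
\end{align}
\end{subequations}
In particular $(\cL+z)\eta=\chi$. We shall solve this system in terms of two moments of $\xi$, with the help of the operator
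$$
\cK\eta=h\big[(\la-T)\eta+\mu\cL^{-1}\eta\big]-S(\cL-2S)^{-1}(T\eta).
$$

\subsection{Construction of two branches}
Chebyshev's integral inequality, applied to $S^{-1/5}$ and $T^{\alpha-4/5}$, gives
\begin{equation}
\int_1^Th^{-1/5}T^{\alpha-1}dT\leq\frac{1.25}{\alpha+0.2}\,h^{-1/5}T^\alpha\qquad(\alpha\geq1).
\label{eq:cheb}
\end{equation}
Let $P(u)=\frac1{13}u^{-4}+2.4u-0.48u^4+0.34u^6$. Since $0.48u^3-0.34u^5\leq0.15$, we have
\begin{equation}
P(u)\geq\tfrac1{13}u^{-4}+2.25u\geq\max\big(1.88,\,2.2\sqrt u\big).
\label{eq:P}
\end{equation}

\begin{lem}
Let $j\in\{0,1\}$. For $f\in X_j$ the problem
\begin{equation}
\chi=f+\cT^{-1}\cK\eta,\qquad\eta=(\cL+z)^{-1}\chi
\label{eq:fixed}
\end{equation}
has a unique solution $\chi\in X_j$. If $|f|\leq C\sqrt R\,\omega_jP(u)$, then $\|\chi\|_j\leq C$.
\label{lem:fixed}
\end{lem}
\begin{proof}
The resolvent identity $z\cL^{-1}\eta=\cL^{-1}\chi-\eta$ gives
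$$
(\la-T)\eta+\la^2\cL^{-1}\eta=\frac{\la^2}z\cL^{-1}\chi-\Big(S+\frac1z\Big)\eta.
$$
Hence by \eqref{eq:inverse}
\begin{equation}
|\cK\eta|\leq\|\chi\|_j\,hn_j\Big(\frac53T+|\la|+0.01R\Big).
\label{eq:K}
\end{equation}
Since $h\,dx=kT^{3/2}dT$ and $\kappa$ increases, \eqref{eq:cheb} yields
$$
|\cT^{-1}\cK\eta|\leq\|\chi\|_j\sqrt R\,\omega_j(0.66u^6+0.48u^4).
$$
On the other hand \eqref{eq:W} gives $\cL n_j\geq\sqrt R\,\omega_j(0.66u^6+0.48u^4+P(u))$. As $P(u)/(u^6+u^4)$ is bounded below, \eqref{eq:fixed} is a contraction on $X_j$. Under the assumption on $f$ it preserves the ball of radius $C$.
\end{proof}

Let $(\chi_1,\eta_1)$ and $(\chi_2,\eta_2)$ be the solutions of \eqref{eq:fixed} for $f=\psi_\la$ and $f=\cT^{-1}\Phi$, and set
$$
c_i=\int\phi\chi_i,\qquad d_i=\int\Phi\eta_i.
$$
These numbers are real for real $\la$. They are continuous in $\la$, by dominated convergence in the Neumann series. Lemma~\ref{lem:psi}, \eqref{eq:int2} and \eqref{eq:P} give $\|\chi_1\|_0\leq1.07/\sqrt R$ and $\|\chi_2\|_0\leq0.16\sqrt R$. Using \eqref{eq:K} and \eqref{eq:int1}--\eqref{eq:int2} we obtain
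\begin{equation}
|c_1-c|\leq\frac{0.514}R+\frac{0.81|\la|}{R^2},\quad|d_1|\leq0.621,\quad|c_2|\leq0.218,\quad|d_2|\leq0.093R.
\label{eq:cd}
\end{equation}
The last bound is not sufficient: the oscillating modes have $|\la|\sim\sqrt R$, so an error of size $R$ would hide their damping. The next result shows that the large part of $d_2$ is a real constant.

\begin{prop}
We have $|d_2(\la)-d_2(0)|\leq0.406|\la|$.
\label{prop:lip}
\end{prop}
\begin{proof}
Let $(\chi^0,\eta^0)$ be the value of $(\chi_2,\eta_2)$ at $\la=0$. For $\la\neq0$ write $\eta_2=\eta^0+\la\eta$ and $\chi=(\cL+z)\eta$. Then $\chi_2=\chi^0+\la\eta^0+\la\chi$. Subtracting the equations for $\chi_2$ and $\chi^0$ shows that $\chi$ solves \eqref{eq:fixed} with
$$
f=-\eta^0+\cT^{-1}\big(h\eta^0+\la h\cL^{-1}\eta^0\big)-\cT^{-1}(\rho\chi^0).
$$
By \eqref{eq:inverse} and \eqref{eq:cheb}, the first two terms are bounded by $h^{-1/5}(0.16u^{-1}+0.155u^4)$.

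For the third, \eqref{eq:int2} and \eqref{eq:K} give $|\chi^0|\leq0.35R\sqrt{uh}+I$, where
$$
I=0.16\sqrt R\,k\int_1^Th^{-1/5}\Big(\frac53T^2+0.01RT\Big)dT\leq Rh^{-1/5}(0.105u^6+0.001u^4).
$$
We use $\rho\,dx=k\sqrt T\,dT/h$. Since $h^{-1/2}\leq1.1+\rho^2h^{-1/2}$ and $\int_1^\infty\rho^2h^{-1/2}dT=2$, we have
$$
\int^x0.35R\rho\sqrt{uh}\leq0.22u^{7/2}+0.156u^{3/2}.
$$
Since $1/h=1+1/S$ and $I/S\leq\frac54dI/dT$, we also have, by \eqref{eq:cheb} and $u^5\leq u^4+u^7$,
$$
\int^x\rho I\leq k\int_1^T\sqrt T\,I\,dT+\frac54k\sqrt T\,I\leq h^{-1/5}(0.028u^9+0.03u^7+0.001u^4).
$$
Adding these bounds and using
$$
u^{-1}\leq u+\tfrac15u^{-4},\quad u^{3/2}\leq\tfrac56u+\tfrac16u^4,\quad u^{7/2}\leq\tfrac16u+\tfrac56u^4,\quad u^7\leq u^6+\tfrac4{27}u^9,
$$
we find $h^{1/5}|f|\leq0.032u^{-4}+0.33u+0.37u^4+0.03u^6+0.033u^9$. Consequently
\begin{multline*}
0.7\Big(1+\frac{u^5}{25}\Big)P(u)-h^{1/5}|f|\geq(1.35u-0.706u^4+0.175u^6)\\
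+(0.1u^6-0.0465u^9+0.0095u^{11}).
\end{multline*}
Both brackets are positive by the weighted arithmetic-geometric mean inequality. Lemma~\ref{lem:fixed} with $j=1$ gives $\|\chi\|_1\leq0.7/\sqrt R$, and \eqref{eq:int1} gives $|\int\Phi\eta|\leq0.406$.
\end{proof}

\subsection{Evans function}
Let $r=T_*/(T_*+d_2)$ and $T_0=r(0)T_*$. Since $|d_2|\leq0.123T_*$, we have
\begin{equation}
|r|\leq1.141,\qquad0.674R\leq\re(rT_*)\leq|rT_*|\leq1.11R,\qquad|rT_*-T_0|\leq0.529|\la|.
\label{eq:r}
\end{equation}
The last bound follows from $rT_*-T_0=r\,r(0)(d_2(0)-d_2)$ and Proposition~\ref{prop:lip}. We define
$$
\mathcal E(\la)=2z^2+zr(d_1+2c_2)-(\mu-rT_*)c_1+\frac{\mu\,rc_2d_1}{T_*}.
$$

\begin{prop}
There is a mode with parameter $\la$ if and only if $\mathcal E(\la)=0$.
\label{prop:evans}
\end{prop}
\begin{proof}
Given a mode, define $\ell,\ell_*,p$ by
\begin{equation}
\ell=\int h'Z\xi,\qquad T_*\ell_*=\int T'Z\xi,\qquad2zp=\mu\ell-T_*\ell_*.
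\label{eq:moments}
\end{equation}
Whenever $\xi,\eta=\mathcal O(n_0)$ we have
\begin{align*}
(1-\pa)^{-1}(h'\xi)&=\ell\phi+h\cL^{-1}\eta,\\
(1-\pa)^{-1}(T'\xi)&=\ell_*(\Phi+T_*\phi)+S(\cL-2S)^{-1}(T\eta).
\end{align*}
Indeed $\zeta=h^{-1}(1-\pa)^{-1}(h'(\xi-\ell Z))$ solves $\cL\zeta=\eta$. It is $\mathcal O(n_0)$ at $+\infty$, and also at $-\infty$ because $h\zeta=-e^x\int^xh'Z(\xi-\ell Z)$. The second formula follows in the same way from \eqref{eq:LS}. Equation \eqref{eq:f2} therefore reads $\cT\chi=2zp\phi-\ell_*\Phi+\cK\eta$. By Lemma~\ref{lem:decay} $\chi$ is bounded and vanishes at $-\infty$, so Lemma~\ref{lem:fixed} gives
\begin{equation}
\chi=p\chi_1-\ell_*\chi_2,\qquad\eta=p\eta_1-\ell_*\eta_2.
\label{eq:rep}
\end{equation}
Multiplying \eqref{eq:f1} by $Z$ gives $z\ell=\int h'Zw=\int\phi\chi$, and the definition of $\Phi$ gives $T_*(\ell_*-\ell)=\int\Phi\eta$. Thus
\begin{equation}
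z\ell=pc_1-\ell_*c_2,\qquad T_*(\ell_*-\ell)=pd_1-\ell_*d_2,\qquad2zp=\mu\ell-T_*\ell_*.
\label{eq:three}
\end{equation}
The triple $(p,\ell,\ell_*)$ is non-zero by \eqref{eq:rep}. Eliminating $\ell_*=r(\ell+pd_1/T_*)$ leaves
$$
(2z+rd_1)p=(\mu-rT_*)\ell,\qquad(z+rc_2)\ell=(c_1-rc_2d_1/T_*)p,
$$
a system whose determinant is $\mathcal E(\la)$.

Conversely, take a non-zero solution of \eqref{eq:three} and define $\chi,\eta$ by \eqref{eq:rep}. Let $w=e^{-x}\int^xe^x\chi$ and define $\xi$ by \eqref{eq:f1}. Then $\xi+\xi'=\eta$, so $\xi=\mathcal O(n_0)$. The same integrations by parts give \eqref{eq:moments}, which shows that $\xi\not\equiv0$ and that \eqref{eq:f2} holds. At $-\infty$ we have $\chi,\chi'=\mathcal O(e^x)$ and $h\xi,h\xi'=\mathcal O(h^{4/5})$, and the growth at $+\infty$ is at most polynomial. We have constructed a mode.
\end{proof}

We now compare $\mathcal E$ with the polynomial
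$$
\mathcal E_0(\la)=2z^2-c(\mu-T_0)=(2-c)\la^2+4\la+A,\qquad A=2+c(T_0-G).
$$
It has the form of the sharp boundary relation of \cite{PSI}, and $k^2\mathcal E_0$ has the form \eqref{eq:formal} for small $k$.

\begin{prop}
Under \eqref{eq:range}, $\mathcal E$ has no zero with $\re\la\geq0$ and $|\la|\leq0.82R$.
\label{prop:nozero}
\end{prop}
\begin{proof}
We have
$$
\mathcal E-\mathcal E_0=zr(d_1+2c_2)-(\mu-rT_*)(c_1-c)+c(rT_*-T_0)+\frac{\mu\,rc_2d_1}{T_*}.
$$
Since $0\leq G\leq2\re(rT_*)$ and $1+\sqrt{1+|\la|^2}\leq1.11R$,
$$
|\mu-rT_*|\leq|\la|^2+1.11R\leq\min\big(1.11R|z|,\ 0.92R^2\big).
$$
By \eqref{eq:cd} and \eqref{eq:r}, the four terms are therefore bounded by
$$
1.207|z|,\qquad0.571|z|+0.746|\la|,\qquad0.529|\la|,\qquad0.169|\la|+0.181.
$$
Hence
\begin{equation}
|\mathcal E-\mathcal E_0|\leq2|z|+1.45|\la|.
\label{eq:error}
\end{equation}

In the first case of \eqref{eq:range}, $T_0-G\geq0.664R\geq2.31$. In the second, $T_*\geq0.97R$ and \eqref{eq:cd} give $T_0\geq0.885R$, so again $T_0-G\geq2.31$ if $R_0$ is large. Thus $A\geq3.5$, while $1\leq2-c\leq1.35$. For $\re\la\geq0$,
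$$
|\mathcal E_0|^2\geq\big(A-(2-c)|\la|^2\big)^2+16|\la|^2+8A\re\la.
$$
This gives $|\mathcal E_0|\geq4|\la|$. It also gives $|\mathcal E_0|\geq3.2|z|$, because $(3.5-1.35v)_+^2+16v\geq10.24(1+v)$ for all $v\geq0$. By \eqref{eq:error},
$$
|\mathcal E-\mathcal E_0|\leq\Big(\frac2{3.2}+\frac{1.45}4\Big)|\mathcal E_0|<|\mathcal E_0|.\qedhere
$$
\end{proof}

\subsection{Proof of Theorems \ref{theo:main} and \ref{theo:cutoff}}
Let $g\leq k/100$, that is $G\leq1/100$. If $k\geq1/43$ there is no mode by Proposition~\ref{prop:short}. If $k<1/43$ then \eqref{eq:range} holds. A mode would satisfy $|\la|\leq0.82R$ by Proposition~\ref{prop:bound} and $\mathcal E(\la)=0$ by Proposition~\ref{prop:evans}, contradicting Proposition~\ref{prop:nozero}. This proves Theorem~\ref{theo:main}.

For Theorem~\ref{theo:cutoff}, let $k_0=R_0^{-5/2}$ and $g\leq k_0/100$. The wavenumbers $k\geq k_0$ are stable by Theorem~\ref{theo:main}. If $\frac54g^{5/3}\leq k\leq k_0$, then $G/R=gk^{-3/5}\leq(4/5)^{3/5}<0.88$. Thus \eqref{eq:range} holds, and $k$ is stable by the same three propositions.

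Finally let $(100g)^5\leq k\leq\frac78g^{5/3}$. Then $1.08R\leq G\leq R^2/100$, and $R$ is large when $g$ is small. By Lemma~\ref{lem:pointwise} and \eqref{eq:cd} we have $c_1=1+\mathcal O(1/R)$ and $T_0\leq T_*^2/(T_*-0.093R)\leq1.075R$, so that $G-T_0\geq0.004G$. Therefore, for large $R$,
$$
\mathcal E(0)=T_0-G+\mathcal O(G/R)<0,\qquad\mathcal E(R/2)=\frac{R^2}4-G+\mathcal O(R)>0.
$$
The real continuous function $\mathcal E$ vanishes somewhere in $]0,R/2[$, and Proposition~\ref{prop:evans} provides the growing mode.\qed

\end{document}
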